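\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Lattice Gabor systems and Bessel's inequality]{Linear independence of lattice Gabor systems from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof that the time-frequency shifts of a nonzero function in $L^2(\R^d)$ along a discrete subgroup of phase space are linearly independent. This is Linnell's theorem, and it contains the product lattice theorem of Demeter and Gautam. The proof uses Plancherel's theorem, one orthogonal projection, and Bessel's inequality. The same idea recovers the results of Demeter and Gautam on $L^p$ windows and periodic coefficients.
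\end{abstract}

\maketitle

\section{Introduction}

For a point $z=(x,y)$ of the phase space $\R^d\times\R^d$, the \emph{time-frequency shift} $\pi(z)$ is the unitary operator on $L^2(\R^d)$ given by
\[
\pi(z)f(t)=e^{2\pi i y\cdot t}f(t-x).
\]
The \emph{Gabor system} of a function $f$ and a set $A\subset\R^{2d}$ is the family $\mathcal G(f,A)=(\pi(z)f)_{z\in A}$. Heil, Ramanathan and Topiwala \cite{HRT} conjectured that this family is linearly independent whenever $A$ is finite and $0\ne f\in L^2$. Faulhuber, Petersen, van Velthoven and Voigtlaender \cite{FPVV} recently disproved the conjecture. For subsets of lattices, however, it has been known to hold since 1999.

\begin{theorem}[Linnell \cite{Lin99}]\label{main}
Let $\Gamma$ be a discrete subgroup of $\R^{2d}$, and let $A$ be a finite subset of a translate of $\Gamma$. Then $\mathcal G(f,A)$ is linearly independent for every nonzero $f\in L^2(\R^d)$.
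\end{theorem}

Linnell's argument uses von Neumann algebras and Ore localization, and several authors have looked for a more elementary one. Proofs for $d=1$ appear in \cite{BS} and \cite{ABP}. The main theorem of Demeter and Gautam \cite[Theorem 1.3]{DG} is the case of Theorem \ref{main} in which $\Gamma$ is a product of two lattices in $\R^d$, or a symplectic image of such a product. They reduce to products by metaplectic operators, pass to a measurable family of difference operators, and bound the traces of the kernel projections by a geometric counting lemma.

The simplest earlier proof that we know of is due to Enstad and van Velthoven \cite{EV}, and it covers every $\Gamma$. They first transfer a dependence to $\ell^2\Gamma$. Next they develop the trace on the twisted group von Neumann algebra. A F{\o}lner approximation modeled on Elek's \cite{Elek} then produces a zero divisor in the twisted group ring. Finally, they show that this ring has no nontrivial zero divisors.

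In this note we prove Theorem \ref{main} in full, keeping a short form of the transfer to $\ell^2\Gamma$ and replacing the other three steps by one orthogonal projection and Bessel's inequality. The proof needs no operator algebras, traces, dimension counts, F{\o}lner sets or symplectic changes of variable. It is contained in Sections \ref{reduction} and \ref{proof}.

For product lattices, Demeter and Gautam also obtained two results that do not follow from Theorem \ref{main} as stated \cite[Theorems 3.1 and 1.4]{DG}. We recover both in Section \ref{further}, which is not needed for the main theorem.

\begin{theorem}\label{periodic}
Let $\Gamma$ and $\Lambda$ be lattices in $\R^d$, let $\gamma_1,\dots,\gamma_N\in\Gamma$ be distinct, and let $\psi_1,\dots,\psi_N\colon\R^d\to\C$ be measurable, $\Lambda$-periodic and nonzero almost everywhere. If $0<p\le2$ and $f\in L^p(\R^d)$ satisfies
\[
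\sum_{k=1}^N\psi_k(x)f(x+\gamma_k)=0\quad\text{for almost every }x,
\]
then $f=0$.
\end{theorem}

\begin{theorem}\label{lp}
If $A$ is a finite subset of a translate of a product of two lattices in $\R^d$, then $\mathcal G(f,A)$ is linearly independent for every nonzero $f\in L^p(\R^d)$, $0<p\le 2$.
\end{theorem}

The idea is to study all the linear relations among the vectors $\pi(\gamma)f$ at once. Their coefficient sequences span a closed subspace $V$ of $\ell^2\Gamma$, which is proper and is invariant under shifts twisted by phases. If there is a nontrivial relation, one projection turns it into a vector of $V$ whose shifts are orthonormal. Regard these shifts as the rows of a matrix. Up to phases and order, each column has the same entries as a row, so the columns also have norm one. This forces the rows to be complete, although they lie in the proper subspace $V$.

The ingredients have a history. Producing orthonormal shifts by projecting along an order is a classical device of prediction theory, which Helson and Lowdenslager \cite{HL} developed for ordered lattices. Jones \cite{Jones} used orders to construct such ``wandering vectors'' for projective representations of Fuchsian groups. Without the phases, Proposition \ref{dense} below follows from Linnell's theorem on zero divisors for orderable groups \cite[Theorem 2]{Lin92}; see also \cite[Theorem 3.3]{DL}. The passage to $\ell^2\Gamma$ through matrix coefficients is in \cite{LPR,EV}, and in Section \ref{further} we use the restriction to orbits and the averaging from \cite{DG}. Our contribution is the short direct route from these ideas to Theorem \ref{main}. None of the results just cited is used in the proofs.

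Throughout, inner products are linear in the first variable, and $(\delta_\gamma)$ is the standard basis of $\ell^2\Gamma$. We give Euclidean space the lexicographic order, which is total and invariant under translation.

\section{Reduction to a sequence space}\label{reduction}

The definition of $\pi$ gives the composition law
\begin{equation}\label{law}
\pi(z)\pi(z')=\sigma(z,z')\,\pi(z+z'),\qquad |\sigma(z,z')|=1.
\end{equation}
Applying $\pi(z)$ to a dependence in $\mathcal G(f,A)$ therefore gives one in $\mathcal G(f,z+A)$. So in Theorem \ref{main} we may assume that $A\subset\Gamma$. The following lemma takes us from $L^2(\R^d)$ to $\ell^2\Gamma$.

\begin{lemma}\label{coefficient}
Let $\Gamma\le\R^{2d}$ be discrete and let $0\neq f\in L^2(\R^d)$. There is $g\in L^2(\R^d)$ such that $u(\gamma)=\ip{g}{\pi(\gamma)f}$ defines a nonzero element of $\ell^2\Gamma$.
\end{lemma}

\begin{proof}
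The function $y\mapsto\ip{f}{\pi(x,y)f}$ is the Fourier transform of $f\,\overline{f(\cdot-x)}$. Let $\Omega$ be a measurable fundamental domain for $\Gamma$. By \eqref{law} and the theorems of Tonelli and Plancherel,
\begin{align*}
\int_\Omega\sum_{\gamma\in\Gamma}|\ip{\pi(z)f}{\pi(\gamma)f}|^2\,dz
&=\int_{\R^{2d}}|\ip{f}{\pi(z)f}|^2\,dz\\
&=\iint|f(t)|^2|f(t-x)|^2\,dt\,dx=\|f\|_2^4 .
\end{align*}
Hence the sum is positive and finite for some $z$. Take $g=\pi(z)f$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We deduce Theorem \ref{main} from a general fact about twisted shifts.

\begin{proposition}\label{dense}
Let $\Gamma$ be a countable subgroup of $\R^n$, and define unitary operators $U_\lambda$, $\lambda\in\Gamma$, on $\ell^2\Gamma$ by
\[
U_\lambda\delta_\gamma=\sigma(\lambda,\gamma)\,\delta_{\lambda+\gamma},
\]
where the $\sigma(\lambda,\gamma)$ are any numbers of modulus one. Let $V$ be a closed subspace with $U_\lambda V=V$ for all $\lambda$. If $V$ contains a nonzero finitely supported sequence, then $V=\ell^2\Gamma$.
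\end{proposition}

\begin{proof}
Put $V_\lambda=\{v\in V: v(\gamma)=0\text{ for all }\gamma\le\lambda\}$, so that $U_\lambda V_0=V_\lambda$. Shifting the given sequence, we find $c\in V$ whose support has least element $0$. Then $c\notin V_0$. Subtract from $c$ its orthogonal projection onto $V_0$, and normalize. The result is a unit vector $w\in V$ that is supported in $\{\gamma\ge0\}$ and orthogonal to $V_0$.

Now $U_\lambda w$ is orthogonal to $V_\lambda$, and $V_\lambda$ contains $U_\mu w$ for every $\mu>\lambda$. So $(U_\lambda w)_{\lambda\in\Gamma}$ is an orthonormal family in $V$. If $P$ is the orthogonal projection onto $V$, Bessel's inequality gives, for every $\gamma\in\Gamma$,
\[
\|P\delta_\gamma\|^2\ \ge\ \sum_{\lambda\in\Gamma}|\ip{\delta_\gamma}{U_\lambda w}|^2
=\sum_{\lambda\in\Gamma}|w(\gamma-\lambda)|^2=1 .
\]
Thus every $\delta_\gamma$ lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
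For a finitely supported sequence $c$ on $\Gamma$, write $Lc=\sum_\gamma c(\gamma)\pi(\gamma)f$. We must show that $\ker L=\{0\}$. Let $V$ be the closure of $\ker L$ in $\ell^2\Gamma$, and define $U_\lambda$ using the phases in \eqref{law}. Then $LU_\lambda=\pi(\lambda)L$, so $U_\lambda$ maps $\ker L$ onto itself, and $U_\lambda V=V$.

With $g$ and $u$ as in Lemma \ref{coefficient}, we have $\ip{c}{u}=\ip{Lc}{g}=0$ for all $c\in\ker L$. Since $u\neq0$, it follows that $V\ne\ell^2\Gamma$. By Proposition \ref{dense}, $V$ contains no nonzero finitely supported sequence. Hence $\ker L=\{0\}$.
\end{proof}

\section{Proofs of the further results}\label{further}

With periodic coefficients, the vector $w$ depends on a point of a torus, and the columns of our matrix have squared norm one on average. Bessel's inequality makes this enough.

\begin{proof}[Proof of Theorem \ref{periodic}]
Label the points so that $\gamma_1<\dots<\gamma_N$. After replacing $x$ by $x-\gamma_1$ and dividing by the first coefficient, we may assume that $\gamma_1=0$ and $\psi_1\equiv1$. Let $T_\gamma$ be the shift $\delta_\mu\mapsto\delta_{\gamma+\mu}$ of $\ell^2\Gamma$, and put
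\[
r_x=\sum_{k=1}^N\overline{\psi_k(x)}\,\delta_{\gamma_k},\qquad
r_{x,\gamma}=T_\gamma r_{x+\gamma},\qquad
W_{x,\gamma}=\overline{\operatorname{span}}\,\{r_{x,\mu}:\mu>\gamma\}.
\]
Then $T_\gamma W_{x+\gamma,0}=W_{x,\gamma}$. For almost every $x$, the sequence $u_x(\gamma)=f(x+\gamma)$ belongs to $\ell^p\Gamma\subset\ell^2\Gamma$, and the hypothesis says that $u_x\perp r_{x,\gamma}$ for all $\gamma$.

We have $r_x(0)=1$, whereas every element of $W_{x,0}$ vanishes at $0$. So the component of $r_x$ orthogonal to $W_{x,0}$ is nonzero; let $w_x$ be its normalization. The map $x\mapsto w_x$ is $\Lambda$-periodic. It is also measurable. Indeed, the vectors $r_{x,\mu}$ are linearly independent, since their supports have distinct least elements. The Gram--Schmidt process, applied in a fixed enumeration of $\{\mu>0\}$, therefore gives an orthonormal basis of $W_{x,0}$ that depends measurably on $x$.

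The unit vector $e_{x,\gamma}=T_\gamma w_{x+\gamma}$ lies in $\C r_{x,\gamma}+W_{x,\gamma}$ and is orthogonal to $W_{x,\gamma}$. Hence $(e_{x,\gamma})_{\gamma\in\Gamma}$ is an orthonormal family, and for almost every $x$ it is orthogonal to $u_x$. By Bessel's inequality,
\[
s(x):=\sum_{\gamma\in\Gamma}|\ip{\delta_0}{e_{x,\gamma}}|^2=\sum_{\gamma\in\Gamma}|w_{x+\gamma}(-\gamma)|^2\le1 .
\]
On the other hand, translation invariance of normalized Haar measure on $\R^d/\Lambda$ gives
\[
\int_{\R^d/\Lambda}s(x)\,dx=\sum_{\gamma\in\Gamma}\int_{\R^d/\Lambda}|w_x(-\gamma)|^2\,dx=1 .
\]
Thus $s(x)=1$ almost everywhere, which means that $\delta_0$ lies in the closed span of the $e_{x,\gamma}$. Consequently $f(x)=\ip{u_x}{\delta_0}=0$ for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
As in Section \ref{reduction}, we may assume that $A\subset\Gamma\times\Lambda'$ for lattices $\Gamma,\Lambda'\le\R^d$. In a nontrivial dependence, collect the terms that have the same translation parameter. The resulting coefficients are nonzero trigonometric polynomials with frequencies in $\Lambda'$. They are periodic under the dual lattice of $\Lambda'$ and vanish only on null sets, so Theorem \ref{periodic} gives $f=0$.
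\end{proof}

\section{Additional remarks}

\begin{remark}
In the proof of Theorem \ref{main}, discreteness is needed only in Lemma \ref{coefficient}, since Proposition \ref{dense} holds for dense countable subgroups as well. The counterexample of \cite{FPVV} shows that discreteness cannot be dropped from the theorem.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses neither commutativity nor amenability of $\Gamma$. Let $\pi$ be a measurable projective unitary representation of a second countable locally compact group $G$. Suppose that there is a vector $h$ with
\[
\int_G|\ip{f}{\pi(z)h}|^2\,dz=\|f\|^2\quad\text{for all }f,
\]
where $dz$ is left Haar measure. If $\Gamma\le G$ is discrete and has a left-invariant total order, then $(\pi(\gamma)f)_{\gamma\in\Gamma}$ is linearly independent for every $f\ne0$.

To see this, choose a Borel set $\Omega$ whose translates $\gamma\Omega$ partition $G$. Then
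\[
\int_\Omega\sum_{\gamma\in\Gamma}|\ip{\pi(z)h}{\pi(\gamma)f}|^2\,dz=\|f\|^2,
\]
which gives Lemma \ref{coefficient}. Section \ref{proof} applies unchanged, with $\lambda\gamma$, $\lambda^{-1}\gamma$ and the identity in place of $\lambda+\gamma$, $\gamma-\lambda$ and $0$. Torsion-free nilpotent groups are orderable, so this includes the theorem on nilpotent Lie groups in \cite[Theorem 1.2]{EV}. It also covers nonabelian free groups, to which F{\o}lner arguments do not apply.
\end{remark}

\end{document}
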